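\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{On Adomian's Decomposition Method at Irregular Singular Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Adomian's method, with a fixed Euler operator as principal part, converges at an irregular singular point to the Borel sum of the divergent formal solution. This holds for linear second order equations and, in every nonsingular direction, for nonlinear systems of any rank with invertible linear part. For polynomial equations the terms are polynomials. The error after $n$ terms is $O(e^{-c\sqrt n})$, and no polynomials of comparable degree achieve a better exponent on the same sectors.
\end{abstract}

\section{Introduction}

Adomian's method \cite{adom} writes an equation as $Lf=Rf$, with $L$ easy to invert, and builds the solution term by term by applying $L^{-1}$. Di\c t\u a and Grama \cite{dg} adapted it to singular points of linear second order equations. With
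\begin{equation}\label{L}
L=xD^2+\gamma D=x^{1-\gamma}Dx^{\gamma}D,\qquad D=d/dx,
\end{equation}
they recovered the Gauss and Kummer series. For the Bessel polynomials equation, which has an irregular singular point at the origin, they argued that $L$ must be of first order. That choice gives the series ${}_2F_0$, which diverges for all $x\ne0$ unless it terminates. They concluded that the form of the method depends on the problem.

The convergence theorems for the method rest on smallness conditions in a Banach space \cite{cher,zou}. Its variants for singular problems \cite{hz}, like the Liouville--Neumann expansion of \cite{lop}, concern regular singular points. We know of no convergence theorem for the method at an irregular point. There one usually resums the divergent series, by factorial series \cite{dr}, conformal maps of the Borel plane \cite{bls} or dyadic expansions \cite{ccc}, none of which has polynomial terms. Lanczos' method \cite{lan} gives polynomials for linear equations, but a new linear system is solved for each degree.

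Our aim is to show that the decomposition performs the summation by itself. For an equation $Pf=0$ we keep the operator \eqref{L} and take
\[
R=L-hP,\qquad h>0 .
\]
Our first result is that the decomposition then converges to the Borel sum in an explicit domain (Theorem 1). Thus one principal part serves all second order equations, including the Bessel polynomials equation. The second is that the same holds near the singular point for nonlinear systems, in any nonsingular direction (Theorems 2 and 3). The last is that the exponent in the error bound is optimal (Theorem 4).

The parameter $h$ is Liao's convergence-control parameter \cite{liao}. The proof starts from the observation that the generating function of the terms solves $(P+\epsilon L)u=0$, an equation in which the irregular point has split into regular ones. That solutions of such equations tend to Borel sums is the confluence phenomenon \cite{ram,glu}. The closest result is that of Klime\v s \cite{kli} for nonlinear systems of rank one and small $\epsilon$; his solution is shown to be holomorphic at one of the singular points when the eigenvalues lie in a half-plane. We need such a solution in any rank, for $\epsilon$ in a domain reaching to infinity, and without a condition on the position of the eigenvalues in a half-plane. To remove that condition we double the system and use the inner product of Liesen and Parlett for saddle point matrices \cite{lp}. We also use a weighted norm of the type in \cite{lm}, and Neishtadt's iteration on shrinking domains \cite{nei}.

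We write $\theta=xD$ and $\theta^{-1}y=\int_0^xy(t)\,dt/t$. The letters $C,c$ denote positive constants that may change from line to line. For an integer $k\ge1$ the Borel and Laplace transforms are
\[
\sum_{j\ge1}c_jx^j\mapsto\hat y(\xi)=\sum_{j\ge1}\frac{c_j\xi^j}{\Gamma(j/k)},\qquad
\mathcal Lu(x)=k\int_0^{\infty e^{id}}u(\xi)e^{-(\xi/x)^k}\frac{d\xi}{\xi}.
\]
Suppose that $\hat y$ converges and continues to a sector around $\arg\xi=d$, with growth at most $Ce^{C|\xi|^k}$. Then $\mathcal L\hat y$ is the \emph{Borel sum} in the direction $d$; a constant term is simply added to it. The sum has the series as its asymptotic expansion and satisfies the same analytic differential equations \cite{bal}. For $0<\nu<1$ the set
\[
S(\nu,r)=\{0<|x|\le r,\ |\arg x^k|\le\nu\pi/2\}
\]
consists of $k$ sectors. On each of them we take the sum in the bisecting direction.

\section{Second Order Equations}

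We consider the equation
\begin{equation}\label{P}
Pf\equiv x\,a(x)f''+b(x)f'+p(x)f=0,
\end{equation}
where $a,b,p$ are polynomials, $a=a_0x^k+O(x^{k+1})$, $a_0>0$, $k\ge1$ and $b(0)=1$. It has a unique formal solution $1+O(x)$, which in general diverges.

This is the general case. At an irregular point of a second order equation with rational coefficients, a quadratic change of variable, if needed, makes the formal solutions unramified \cite{bal}. Factoring out the exponential and the power of one of them leaves either a regular singular point or, after a rotation of $x$, Eq.~\eqref{P}.

We invert \eqref{L} by $L^{-1}x^j=x^{j+1}/((j+1)(j+\gamma))$ and set
\begin{equation}\label{rec}
f_0=1,\qquad f_{n+1}=L^{-1}(L-hP)f_n .
\end{equation}
The $f_n$ are polynomials of degree $O(n)$. The series $u=\sum f_nq^n$ satisfies
\begin{equation}\label{def}
(1-q)Lu+qhPu=0,\qquad u(0)=1 .
\end{equation}
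We call a \emph{petal} any component of $\{|1-ha(x)|<1\}$ with the origin on its boundary. Every petal contains a short segment issuing from the origin on which $x^k>0$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $0<h<2\gamma$. In every petal $\sum f_n$ converges to the analytic continuation $f$ of the Borel sum of the formal solution. The estimate
\[
\Bigl|f(x)-\sum_{j\le n}f_j(x)\Bigr|\le Ce^{-c\sqrt n}
\]
holds on each compact subset of a petal and, for each $\nu<1$, on $S(\nu,r)$ for some $r>0$.}

\medskip\noindent\emph{Proof.} Put $y=\theta f$. Then $xLf=(\theta+\gamma-1)y$ and
\[
xPf=a(\theta-1)y+by+xp\,(1+\theta^{-1}y).
\]
This is the scalar case $E=a_0$, $A=1$ of Theorem 2 below, with terms $y_n=\theta f_n$. That theorem bounds the error for $y$ by $C|x|e^{-c\sqrt n}$ on $S(\nu,r)$. Applying $\theta^{-1}$ gives the bound for $f$ there. In particular every petal contains a point $x_0$ with $|f_n(x_0)|+|f_n'(x_0)|\le Ce^{-c\sqrt n}$.

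The leading coefficient of \eqref{def} is $x[1-q(1-ha(x))]$. On a compact subset of the petal it does not vanish for $|q|\le1+\eta$, with some $\eta>0$. Hence the transfer matrix $\Phi(x,q)=\sum\Phi_j(x)q^j$ of \eqref{def}, along a path from $x_0$ to $x$ in the petal, satisfies $|\Phi_j|\le C(1+\eta)^{-j}$. Comparing powers of $q$ gives
\[
\binom{f_n}{f_n'}(x)=\sum_{j\le n}\Phi_j(x)\binom{f_{n-j}}{f_{n-j}'}(x_0)=O(e^{-c\sqrt n}),
\]
locally uniformly in $x$. The sum over $n$ is $\Phi(x,1)(f,f')^{\rm t}(x_0)$, which is the continuation of $(f,f')^{\rm t}$. \hfill$\square$

\subsection{The Bessel Polynomials Equation}

After rescaling $x$ and renaming the parameters, Eq.~2.8 of \cite{dg} reads
\[
x^2f''+[1+(\alpha+\beta+1)x]f'+\alpha\beta f=0,
\]
with formal solution ${}_2F_0(\alpha,\beta;-x)$. For $f_n=\sum_jc_{n,j}x^j$, the recurrence \eqref{rec} gives $c_{n+1,0}=0$ and, for $j\geq1$,
\[
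c_{n+1,j}=\Bigl(1-\frac h{j+\gamma-1}\Bigr)c_{n,j}-h\,\frac{(j-1+\alpha)(j-1+\beta)}{j(j+\gamma-1)}\,c_{n,j-1}.
\]
By Theorem 1,
\[
\sum_{n\ge0}f_n(x)=x^{-\alpha}U(\alpha,\alpha-\beta+1,1/x),\qquad |1-hx|<1,
\]
where $U$ is Tricomi's function. As $h\to0$ these discs exhaust the right half-plane. For $\alpha=\beta=\gamma=h=1$, Euler's series $\sum(-1)^jj!\,x^j$ is replaced by
\[
\int_0^\infty\frac{e^{-t}dt}{1+xt}=1-x+x^2+\Bigl(\frac{x^2}2-x^3\Bigr)+\Bigl(\frac{x^2}4-\frac{7x^3}6+x^4\Bigr)+\cdots,
\]
valid for $|1-x|<1$.

The disc cannot be enlarged when ${}_2F_0$ does not terminate. Indeed, \eqref{def} is here a Gauss equation, and
\[
\sum f_n(x)q^n={}_2F_1(\alpha,\beta;\gamma+\lambda;-\lambda x),\qquad\lambda=\frac{hq}{1-q}.
\]
If $\sum f_n(x)$ converges, this function is holomorphic for $|q|<1$, that is, for $\re\lambda>-h/2$. When $|1-hx|>1$ this half-plane contains the end of the cut $\lambda=-t/x$, $t\ge1$. With $g=\gamma-t/x-\alpha-\beta$, the jump across the cut is \cite[15.2.3]{dlmf}
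\[
\frac{2\pi i\,\Gamma(g+\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(g+1)}\,(t-1)^g\,{}_2F_1(g+\beta,g+\alpha;g+1;1-t).
\]
It is nonzero for $t>1$ near $1$, provided $\alpha+\beta-\gamma+1/x$ is not a positive integer. So the series diverges outside the closed disc, with at most countably many exceptions.

\subsection{The Quartic Oscillator}

In $\psi''=(z^4-\mathcal E)\psi$ put $\psi=z^{-1}e^{-z^3/3}f(x)$ with $x=1/z$. We find
\[
\tfrac12x^4f''+(1+2x^3)f'+(\tfrac12\mathcal E+x^2)f=0,
\]
so $k=3$ and $a=x^3/2$. The petals are the three components of $\re z^3>h/4$. For every complex $\mathcal E$, the single series \eqref{rec} gives in each of them the solution that decays there.

\section{The General Volterra Equation}

We now consider a system
\begin{equation}\label{sys}
\mathcal P(y)\equiv E\,x^k\theta y+Ay-F(x,y,x^k\theta y,\theta^{-1}y)=0,\qquad y(0)=0.
\end{equation}
Here $E,A$ are constant matrices and $F$ is holomorphic near the origin. We assume that $F$ and its first derivatives in the three vector arguments vanish at the origin. If $A$ is invertible, there is a unique formal solution.

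We call the pencil $M_\tau=A+\tau E$ \emph{positive} if there is a positive definite $C^1$ matrix function $H(\tau)$, $\tau\ge0$, with $H,H^{-1},H'$ bounded, such that
\begin{equation}\label{pos}
HM_\tau\ \text{is Hermitian and}\ HM_\tau\ge m(1+\tau)H\quad\text{for some } m>0 .
\end{equation}
The eigenvalues of $A$ are then positive, and we denote the largest by $\mu$.

Put $\ell=\theta+\gamma-1$ with $\gamma>0$, and $R(y)=\ell y-h\mathcal P(y)$. Then \eqref{sys} becomes the Volterra equation
\[
y=\ell^{-1}R(y)=x^{1-\gamma}\int_0^xt^{\gamma-2}R(y)(t)\,dt .
\]
Its decomposition, with the usual Adomian polynomials, is
\begin{equation}\label{ado}
y_0=0,\qquad y_{n+1}=\ell^{-1}\,\frac1{n!}\frac{d^n}{dq^n}R\Bigl(\sum_{j\le n}q^jy_j\Bigr)\Big|_{q=0}.
\end{equation}
All the $y_n$ are holomorphic in a fixed disc. If $F$ is a polynomial, induction shows that they are polynomials of degree $O(n)$.

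\medskip\noindent\textbf{Theorem 2.} \emph{Let the pencil be positive and $0<h\mu<2\gamma$. For every $\nu<1$ there are $r,c,C>0$ such that the Borel sum $y$ of the formal solution exists on $S(\nu,r)$ and satisfies there}
\[
\Bigl|y(x)-\sum_{j\le n}y_j(x)\Bigr|\le C|x|e^{-c\sqrt n}.
\]

The proof is given in Section 4. We first show that positivity can always be arranged.

\subsection{Arbitrary Directions}

Take $E=1$ and any invertible $A$ in \eqref{sys}. This includes all systems $x^{k+1}y'+Ay=F(x,y)$ with $F$ as above, as well as Eq.~\eqref{P}. A direction $d$ is \emph{nonsingular} if $A+k\xi^k$ is invertible for $\arg\xi=d$. All but finitely many directions are nonsingular, and by a rotation we may take $d=0$. Choose $\omega>2\max(1,\|A\|)$ and add an auxiliary unknown $z$:
\begin{equation}\label{dbl}
\begin{aligned}
(x^k\theta+A^*)z&=0,\\
\omega(x^k\theta+1)z-(x^k\theta+A)y+F&=0 .
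\end{aligned}
\end{equation}
The formal solution of this system is that of \eqref{sys}, together with $z=0$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let the direction $0$ be nonsingular and $0<h\le2\gamma/\omega$. The decomposition \eqref{ado} of the system \eqref{dbl} converges to $(y,0)$, where $y$ is the Borel sum, with the estimate of Theorem 2. If $F=G(x)y+g(x)$ with polynomial $G$ and $g$, it converges in the whole set $|1-h\omega x^k|<1$.}

\medskip\noindent\emph{Proof.} Put $B=A+\tau$ and $t=\omega(1+\tau)$. Then $\|B\|\le\eta t/2$ for some $\eta<1$. Since the direction is nonsingular, $|By|\ge ct|y|$. The pencil of \eqref{dbl} and our choice of $H$ are
\[
M_\tau=\begin{pmatrix}0&B^*\\-B&t\end{pmatrix},\qquad H=\begin{pmatrix}1&-2B^*/t\\-2B/t&1\end{pmatrix}.
\]
We have $1-\eta\le H\le2$, and $H'$ is bounded. The product
\[
HM_\tau=\begin{pmatrix}2B^*B/t&-B^*\\-B&t-2BB^*/t\end{pmatrix}
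\]
is Hermitian. Its quadratic form is
\[
\frac2t\Bigl(|By-tz/2|^2+\frac{t^2|z|^2}4-|B^*z|^2\Bigr)\ge\frac ct\bigl(|By|^2+t^2|z|^2\bigr)\ge ct\,(|y|^2+|z|^2).
\]
So the pencil is positive. An eigenvalue $\mu$ of $M_0$ satisfies $AA^*z=\mu(\omega-\mu)z$ for some $z\ne0$. Hence $\mu<\omega$, and Theorem 2 applies.

In the linear case we continue the result as in Theorem 1. The generating function solves a linear system with leading coefficient $x[1-q(1-hx^kE)]$, where $E=\bigl(\begin{smallmatrix}0&1\\-1&\omega\end{smallmatrix}\bigr)$. The eigenvalues of $E$ lie in $(0,\omega)$. By convexity, those of $1-hx^kE$ lie in the open unit disc whenever $|1-h\omega x^k|<1$. This is all that the continuation argument needs. \hfill$\square$

\subsection{The First Painlev\'e Equation}

The Boutroux form of this equation is $w''+w'/\zeta-w-w^2/2=392/(625\zeta^4)$ \cite{cch}. With $x=i/\zeta$ and $v=x\theta w$ it becomes
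\[
x\theta w-v=0,\qquad x\theta v+w=xv-\frac{w^2}2-\frac{392}{625}x^4 .
\]
The eigenvalues of $A$ are $\pm i$, so no open half-plane contains both. The direction $0$ is nonsingular, and the Borel sum in it is a tritronqu\'ee solution. Theorem 3, with $\omega=3$, $\gamma=1$ and $h=1/3$, expands this solution near $x=0$ in a convergent series of polynomials with rational coefficients.

\section{Proof of Convergence}

The substitution $x\to e^{2\pi ij/k}x$ leaves $E$ and $A$ unchanged. So it suffices to prove Theorem 2 on the sector $|\arg x|\le\nu\pi/2k$. With $\lambda=hq/(1-q)$, the series $Y=\sum y_nq^n$ satisfies
\begin{equation}\label{defl}
\ell Y+\lambda\mathcal P(Y)=0 .
\end{equation}
We solve this equation for $\lambda$ in a large domain, study the limit $\lambda\to\infty$, and then apply Cauchy's formula.

\subsection{The Borel Plane}

The Borel transform commutes with $\theta$ and takes $x^k\theta$ to multiplication by $k\xi^k$. It takes products to
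\[
(u*v)(\xi)=\int_0^1u(\xi t^{1/k})\,v(\xi(1-t)^{1/k})\,\frac{dt}{t(1-t)} .
\]
These facts are checked on monomials. Thus \eqref{defl} becomes
\begin{equation}\label{bor}
(\ell+\lambda M)u=\lambda N(u),\qquad M=A+k\xi^kE .
\end{equation}
Here $N(u)$ is the Taylor series of $F$ evaluated at $(\hat x,u,k\xi^ku,\theta^{-1}u)$, with convolutions in place of products.

Write $\xi=e^{s+i\phi}$, $\tau=k|\xi|^k$ and $\varrho=T|\xi|$, where $T$ is large. For $u$ holomorphic in an open set $\Omega$ that is star-shaped about $0$, put
\[
w=\frac{\varrho\,e^{2\varrho^k}}{1+\varrho^{2k}},\qquad\|u\|=\sup_\Omega\frac{|u|}w,\qquad\|u\|_1=\|(1+\tau)u\| .
\]
Direct computation gives
\begin{equation}\label{w}
w\ge\varrho,\qquad\frac{d\log w}{ds}\ge1+T^k\tau .
\end{equation}
Hence $\|\hat x\|\le C/T$ and $\|\theta^{-1}u\|\le\|u\|$. Splitting the convolution integral at $t=1/2$ we get
\[
|u*v|\le16\,\|u\|\|v\|\,\frac{\varrho^2e^{2\varrho^k}}{1+\varrho^{2k}}\int_0^\infty\frac{t^{1/k-1}dt}{1+\varrho^{2k}t^2}=C\|u\|\|v\|\,w .
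\]
The assumptions on $F$ now give, for large $T$ and for $u,v$ in the ball $\mathcal B=\{\|u\|_1\le T^{-1/2}\}$,
\begin{equation}\label{N}
\|N(0)\|\le C/T,\qquad\|N(u)-N(v)\|\le CT^{-1/2}\|u-v\|_1 .
\end{equation}
The constants do not depend on $T$ or $\Omega$.

We shall use the identities
\begin{equation}\label{M}
M=M_\tau+(e^{ik\phi}-1)\tau E=e^{ik\phi}\bigl[M_\tau+(e^{-ik\phi}-1)A\bigr].
\end{equation}
For $1\le t\le2$ let $\Omega_t=\{|\xi|<t\rho\}\cup\{|\phi|<t\phi_0\}$. By the first identity,
\begin{equation}\label{M2}
|M-M_\tau|\le C(\rho^k+\phi_0)(1+\tau)\quad\text{on }\Omega_2 .
\end{equation}
By \eqref{pos}, it follows that $|M^{-1}|\le C/(1+\tau)$ on $\Omega_2$ when $\rho$ and $\phi_0$ are small.

\subsection{The Linear Equation}

Fix $\sigma$ with $h/2<\sigma<\gamma/\mu$. A constant $K>0$, depending only on the pencil, is specified in the proof below. We take $\rho,\phi_0$ small, with $(K+k)\phi_0\le\pi/8$ and $k\phi_0<(1-\nu)\pi/2$. Put
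\[
\psi(\tau)=\Bigl(\frac\tau{1+\tau}\Bigr)^{K/k},\qquad\delta=\tfrac14\phi_0\,\psi(k\rho^k),\qquad\Lambda=\frac\sigma{\sin\delta}.
\]
We pair three sets of values of $\lambda$ with three domains in the Borel plane:
\begin{align*}
\Sigma^0&=\{|\arg\lambda|<\tfrac\pi4\}\cup\{|\lambda|<\Lambda,\ \re\lambda>-\sigma\},&\Omega^0&=\Omega_1,\\
\Sigma^\pm&=\{\tfrac\pi8<\mp\arg\lambda<\tfrac\pi2+\delta\},&\Omega^\pm&=\{|\xi|<\rho\}\cup\{\tfrac12\phi_0\psi(\tau)<\pm\phi<\phi_0\}.
\end{align*}
Since $\psi$ increases, the domains $\Omega^\pm\subset\Omega^0$ are star-shaped. They contain the rays $\phi=\pm3\phi_0/4$. The union $\Sigma$ of the three sets contains the half-plane $\re\lambda>-\sigma$ and the sector $|\arg\lambda|<\pi/2+\delta$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\lambda$ lie in one of the three sets, and let $\|g\|<\infty$ on the corresponding domain. Then $(\ell+\lambda M)u=\lambda g$ has a unique holomorphic solution $u=G_\lambda g$ with $u(0)=0$. For all large $T$ it satisfies $\|G_\lambda g\|_1\le C\|g\|$, with $C$ independent of $\lambda$ and $T$.}

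\medskip\noindent\emph{Proof.} For $j\ge1$ and $\lambda\in\Sigma$ the matrix $j+\gamma-1+\lambda A$ is invertible, because $\sigma\mu<\gamma$. So there is a unique power series solution. It converges, since $0$ is a singular point of the first kind. It continues to the whole domain, since there is no other singular point. The case $\lambda=0$ is trivial, so let $\lambda\neq0$.

We estimate $u$ along paths issuing from $0$, parametrized by $s$, with slope $\kappa=d\phi/ds$ and $|\kappa|\le1$. Along such a path
\[
\frac{du}{ds}=(1+i\kappa)\bigl[\lambda g-(\gamma-1)u-\lambda Mu\bigr].
\]
Put
\[
Z=\frac{(1+\tau)(u^*Hu)^{1/2}}w,\qquad Q=\re\Bigl[(1+i\kappa)\lambda\,\frac{u^*HMu}{u^*Hu}\Bigr].
\]
Using $dH/ds=O(\tau)$ and \eqref{w}, we obtain, wherever $u\ne0$,
\[
\frac{dZ}{ds}\le-\beta Z+C|\lambda|(1+\tau)\|g\|,\qquad\beta=\gamma+Q+(T^k-C)\tau .
\]
Moreover $Z$ is bounded as $s\to-\infty$. If
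\begin{equation}\label{beta}
\beta\ge c|\lambda|(1+\tau)
\end{equation}
along the path, Gronwall's inequality therefore gives $Z\le C\|g\|$. It remains to reach every point by a path on which \eqref{beta} holds.

(i) Let $|\lambda|<\Lambda$ and $\re\lambda>-\sigma$. We use rays, so $\kappa=0$. The quotient $u^*HMu/u^*Hu$ differs by $O(\tau)$ from $u^*H(0)Au/u^*H(0)u$, which lies in $(0,\mu]$. Hence
\[
\beta\ge\gamma-\sigma\mu+(T^k-C\Lambda-C)\tau,
\]
and \eqref{beta} holds for large $T$.

(ii) Let $|\arg\lambda|<\pi/4$. We again use rays. By \eqref{pos} and \eqref{M2}, $Q\ge\frac m2|\lambda|(1+\tau)$ when $\rho,\phi_0$ are small. This gives \eqref{beta}.

(iii) Let $\lambda\in\Sigma^+$. In the disc $|\xi|<\rho$ we use the spirals $\kappa=1$. There $\re[(1+i)\lambda]\ge|\lambda|/2$, so $Q\ge\frac m4|\lambda|(1+\tau)$ as in (ii).

A point of $\Omega^+$ outside the disc is joined to the circle $|\xi|=\rho$ by a curve $\phi={\rm const}\cdot\psi(\tau)$. This curve stays in $\Omega^+$. On it $2\delta\le\phi<\phi_0$ and $\kappa=K\phi/(1+\tau)$. The angle $\chi=\arctan\kappa+k\phi$ satisfies
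\[
\max\bigl(2\delta,\tfrac12(\kappa+\phi)\bigr)\le\chi\le\pi/8 .
\]
So the argument of $(1+i\kappa)e^{ik\phi}\lambda$ lies between $-\pi/2+\chi/2$ and $0$. Its real part is thus at least $|\lambda|\sin(\chi/2)\ge|\lambda|(\kappa+\phi)/8$. The second identity in \eqref{M} now gives
\[
Q\ge|\lambda|\Bigl[\frac m8(1+\tau)(\kappa+\phi)-C_0\phi\Bigr]=|\lambda|\phi\Bigl[\frac m8(K+1+\tau)-C_0\Bigr],
\]
where $C_0$ depends only on the pencil and $H$. We choose $K=8C_0/m$. Then $Q\ge\frac14m\delta|\lambda|(1+\tau)$, and \eqref{beta} follows.

For $\lambda\in\Sigma^-$ we use the mirror images of these paths. \hfill$\square$

\medskip
By \eqref{N} and Lemma 1 we can now fix $T$ so large that the maps $G_\lambda N$, and the map $M^{-1}N$ on each $\Omega_t$, have Lipschitz constant at most $1/4$ on $\mathcal B$ and send $0$ to a point of norm at most $T^{-1/2}/4$. From now on constants may depend on $T$.

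The fixed point $u(\xi,\lambda)\in\mathcal B$ of $G_\lambda N$ solves \eqref{bor}. It is holomorphic in $\lambda$, as a uniform limit of holomorphic iterates. By uniqueness, the solutions on $\Omega^\pm$ are restrictions of the one on $\Omega^0$ when $\lambda\in\Sigma^0\cap\Sigma^\pm$.

On our sector, with $|x|\le r$ and $r$ small, the Laplace transform along any ray $|\phi|<\phi_0$ satisfies $|\mathcal Lv(x)|\le C|x|\,\|v\|$. We take the ray $\phi=0$ for $\Sigma^0$ and the rays $\phi=\pm3\phi_0/4$ for $\Sigma^\pm$. By Cauchy's theorem the results agree on the overlaps. We obtain a function $Y(x,\lambda)=\mathcal Lu$, holomorphic in $\lambda\in\Sigma$, with
\begin{equation}\label{Y}
|Y(x,\lambda)|\le C|x| .
\end{equation}
Comparing powers of $q$ in \eqref{bor} shows that the Taylor coefficients of $u$ at $q=0$ are the $\hat y_n$. So those of $Y$ are the terms $y_n$ of \eqref{ado}.

\subsection{The Confluent Limit}

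The fixed point $v_0$ of $M^{-1}N$ on $\Omega_2$ solves the Borel transform of \eqref{sys}. Hence it continues the Borel transform of the formal solution, and $y=\mathcal Lv_0$ is the Borel sum. Put $\epsilon=1/\lambda$.

\medskip\noindent\textbf{Lemma 2.} \emph{There is $c_0>0$ with the following property. For every integer $J\ge1$ there is a function $V(x,\epsilon)$, holomorphic in $\epsilon$ for $|\epsilon|\le c_0/J$, such that $V(x,0)=y(x)$, $|V|\le C|x|$ and
\[
|Y(x,1/\epsilon)-V(x,\epsilon)|\le C|x|\,J|\epsilon|\,2^{-J}\quad\text{when }1/\epsilon\in\Sigma .
\]
The constant $C$ does not depend on $J$.}

\medskip\noindent\emph{Proof.} Let $1+1/J\le t\le2$ and $\xi\in\Omega_{t-1/J}$. The disc with centre $\xi$ and radius $cJ^{-1}(1+|\xi|)^{1-k}$ lies in $\Omega_t$. If $|\xi|\ge1$, the weight $w/(1+\tau)$ changes on this disc by a bounded factor. If $|\xi|\le1$, the weight is bounded on it, while $|\xi|\le Cw(\xi)$. In both cases Cauchy's estimate gives $|\xi v'(\xi)|\le CJw(\xi)\|v\|_{1,\Omega_t}$. Therefore
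\[
\|M^{-1}\ell v\|_{1,\Omega_{t-1/J}}\le C_1J\,\|v\|_{1,\Omega_t}.
\]
Let $c_0=1/(4C_1)$. For $0\le j<J$ define, on $\Omega_{2-(j+1)/J}$,
\[
v_{j+1}=M^{-1}\bigl(N(v_j)-\epsilon\ell v_j\bigr).
\]
For $|\epsilon|\le c_0/J$ each step multiplies the difference of successive iterates by at most $\frac14+\frac14$. By induction
\[
\|v_{j+1}-v_j\|_1\le C_1J|\epsilon|\,2^{-j}\|v_0\|_1 .
\]
Since $\|v_0\|_1\le T^{-1/2}/3$, all the iterates stay in $\mathcal B$. They are holomorphic in $\epsilon$ and equal $v_0$ at $\epsilon=0$.

On $\Omega_1$ the function $v=v_{J-1}$ satisfies
\[
(\epsilon\ell+M)v=N(v)+e,\qquad e=M(v_{J-1}-v_J),\qquad\|e\|\le CJ|\epsilon|2^{-J}.
\]
If $1/\epsilon\in\Sigma$, the uniqueness in Lemma 1 gives $v=G_\lambda(N(v)+e)$ on the corresponding domain. Hence $\|u-v\|_1\le\frac14\|u-v\|_1+C\|e\|$. We take $V=\mathcal Lv$. \hfill$\square$

\subsection{The Partial Sums}

Since $1/q=1+h\epsilon$, Cauchy's formula for the partial sums becomes
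\begin{equation}\label{cau}
\sum_{j\le n}y_j(x)=\frac1{2\pi i}\oint Y(x,1/\epsilon)\,(1+h\epsilon)^n\,\frac{d\epsilon}\epsilon,
\end{equation}
taken over a large positively oriented circle. Fix $\sigma'\in(h/2,\sigma)$ and let
\[
\mathcal K=\{\epsilon:\ \re\epsilon\le-\sigma'|\epsilon|^2,\ \ \re\epsilon\le-|\epsilon|\sin(\delta/2)\}.
\]
This is the intersection of a disc with a sector whose vertex is $0$. If $\epsilon\ne0$ is not interior to $\mathcal K$, then $1/\epsilon\in\Sigma$. On $\mathcal K$,
\[
|1+h\epsilon|^2\le1+(2h-h^2/\sigma')\re\epsilon\le e^{-c|\epsilon|}.
\]

We move the contour in \eqref{cau} to the boundary of $\mathcal K\cup\{|\epsilon|\le t\}$, with $t$ small. For large $J$ we cut it at its two points with $|\epsilon|=c_0/J$. By \eqref{Y}, the outer part contributes at most $C|x|Je^{-cn/J}$.

On the inner part we write $Y=V+(Y-V)$. For the term with $V$ we close the contour by the arc of $|\epsilon|=c_0/J$ lying in $\mathcal K$. The residue at $0$ is $y(x)$, and the arc contributes at most $C|x|e^{-cn/J}$. For the term with $Y-V$ we let $t\to0$. By Lemma 2 it contributes at most $C|x|2^{-J}$. Altogether
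\[
\Bigl|y(x)-\sum_{j\le n}y_j(x)\Bigr|\le C|x|\bigl(Je^{-cn/J}+2^{-J}\bigr).
\]
The choice $J=\lceil\sqrt n\,\rceil$ proves Theorem 2 for large $n$. The remaining values of $n$ only affect $C$. \hfill$\square$

\section{The Rate of Convergence}

\noindent\textbf{Theorem 4.} \emph{Suppose that the formal solution in Theorem 1 or Theorem 3 diverges, and let $y$ be its Borel sum. Let $\vartheta>1/2$. If $\nu<1$ is close enough to $1$, then for no $r>0$ are there polynomials $p_n$ of degree $O(n)$ with $|y-p_n|\le Ce^{-cn^\vartheta}$ on $S(\nu,r)$.}

\medskip\noindent\emph{Proof.} Suppose that such polynomials exist. We may assume that $\vartheta<1$ and work with one divergent component $\sum c_jx^j$. By Markov's inequality, $p_n\to y$ in $C^\infty[0,r]$. So the coefficient of $x^j$ in $p_n$ tends to $c_j$.

The closure of $S(\nu,r)$ is the preimage under $x\mapsto x^k$ of a sector with exterior angle $(2-\nu)\pi$. The Green function of its complement, with pole at infinity, is therefore $O(|x|^{1/\eta})$ for $|x|\le1$, where $\eta=(2-\nu)/k$. The Bernstein--Walsh inequality \cite[Thm.~5.5.7]{ran} gives
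\[
|p_{n+1}(x)-p_n(x)|\le C\exp\bigl(-cn^\vartheta+Cn|x|^{1/\eta}\bigr),\qquad|x|\le1 .
\]
Let this difference have degree at most $dn$. For $1\le j\le dn$, Cauchy's estimate on the circle $|x|=(j/dn)^\eta$ bounds its coefficient of $x^j$ by $C^j(n/j)^{\eta j}e^{-cn^\vartheta}$. Summing over $n$ we get
\[
|c_j|\le C^jj^{\,\eta(1/\vartheta-1)j}.
\]
For $\nu$ close to $1$ we have $\eta(1/\vartheta-1)<1/k$. The Borel transform is then an entire function of finite order.

By Theorem 3 it is $O(e^{C|\xi|^k})$ on each nonsingular ray. These rays are dense, so the Phragm\'en--Lindel\"of theorem, applied in finitely many narrow sectors, extends the bound to the whole plane. Cauchy's estimate then gives $|c_j|\le C^j$, which contradicts the divergence. \hfill$\square$

\section{Conclusion}

At an irregular singular point the principal part in Adomian's method need not be adapted to the equation. An Euler operator, with the remainder $L-hP$, produces the Borel sum by quadratures alone. For polynomial equations with a divergent formal solution, the exponent $1/2$ in the error bound is the best that polynomial approximation allows on all the sectors $S(\nu,r)$.

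For linear equations the domain of convergence is explicit, and for the Bessel polynomials equation it is exact. For nonlinear systems our result is local. We have not treated singular points with several levels, which require multisummation and do not occur for linear equations of second order.

\begin{thebibliography}{99}
\bibitem{adom} G. Adomian, \emph{Solving Frontier Problems of Physics: The Decomposition Method}, Kluwer, 1994.
\bibitem{dg} P. Di\c t\u a and N. Grama, On Adomian's decomposition method for solving differential equations, arXiv:solv-int/9705008.
\bibitem{cher} Y. Cherruault, Convergence of Adomian's method, \emph{Kybernetes} 18 (1989) 31--38.
\bibitem{zou} H. Zoubeir, A note on the convergence of the Adomian decomposition method, arXiv:1903.07399.
\bibitem{hz} Y. Q. Hasan and L. M. Zhu, Modified Adomian decomposition method for singular initial value problems in the second-order ordinary differential equations, \emph{Surv. Math. Appl.} 3 (2008) 183--193.
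\bibitem{lop} J. L. L\'opez, The Liouville--Neumann expansion at a regular singular point, \emph{J. Difference Equ. Appl.} 15 (2009) 119--132.
\bibitem{dr} E. Delabaere and J.-M. Rasoamanana, Sommation effective d'une somme de Borel par s\'eries de factorielles, \emph{Ann. Inst. Fourier} 57 (2007) 421--456.
\bibitem{bls} W. Balser, D. A. Lutz and R. Sch\"afke, On the convergence of Borel approximants, \emph{J. Dynam. Control Systems} 8 (2002) 65--92.
\bibitem{ccc} N. Castillo, O. Costin and R. D. Costin, Global rational approximations of functions with factorially divergent asymptotic series, arXiv preprint.
\bibitem{lan} C. Lanczos, \emph{Applied Analysis}, Prentice-Hall, 1956.
\bibitem{liao} S. Liao, \emph{Beyond Perturbation: Introduction to the Homotopy Analysis Method}, Chapman \& Hall/CRC, 2003.
\bibitem{ram} J.-P. Ramis, Confluence et r\'esurgence, \emph{J. Fac. Sci. Univ. Tokyo} 36 (1989) 703--716.
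\bibitem{glu} A. Glutsyuk, Stokes operators via limit monodromy of generic perturbation, \emph{J. Dynam. Control Systems} 5 (1999) 101--135.
\bibitem{kli} M. Klime\v s, Confluence of singularities of non-linear differential equations via Borel--Laplace transformations, arXiv:1307.8383.
\bibitem{lp} J. Liesen and B. N. Parlett, On nonsymmetric saddle point matrices that allow conjugate gradient iterations, \emph{Numer. Math.} 108 (2008) 605--624.
\bibitem{lm} A. Lastra and S. Malek, On parametric Gevrey asymptotics for some nonlinear initial value Cauchy problems, \emph{J. Differential Equations} 259 (2015).
\bibitem{nei} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, \emph{J. Appl. Math. Mech.} 48 (1984) 133--139.
\bibitem{bal} W. Balser, \emph{Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations}, Springer, 2000.
\bibitem{dlmf} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
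\bibitem{cch} O. Costin, R. D. Costin and M. Huang, Tronqu\'ee solutions of the Painlev\'e equation PI, \emph{Constr. Approx.} 41 (2015).
\bibitem{ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\end{thebibliography}

\end{document}
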